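\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tx}{\tilde x}
\newcommand{\tf}{\tilde f}
\newcommand{\tF}{\tilde F}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\vspace{0.3cm}\noindent{\sc Proof:} \ignorespaces}{\nolinebreak\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\noindent}

\begin{document}

\title{Complexity of CPA contraction metrics for periodic orbits\\ in terms of the distance to instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The basin of attraction of a periodic orbit can be certified by a continuous piecewise affine (CPA) contraction metric, which is found by semidefinite optimization on a sufficiently fine triangulation. We determine how fine the triangulation has to be. The answer depends on the period $T$ and on the margin $\delta$, the size of the smallest periodic perturbation that creates an unstable periodic solution.

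On a positively invariant set, a mesh size $T^{-2}\exp(-C\delta^{-1}\log(2/\delta))$ is sufficient. On a convex trapping region, so is $e^{-CT}\delta^{12n+30}$, which is polynomial in $\delta$ for a fixed period. Both exponentials are necessary: there are three-dimensional systems with $\delta$ of order $1/T$ for which every CPA Riemannian contraction metric, on any triangulation, has $e^{cT}$ simplices.

The exponential cost disappears for Finsler metrics. We give a linear optimization problem which, for every system and every compact set, is infeasible if the mesh size exceeds $\delta$, and feasible if it is below $c\delta^2/\log(2T/\delta)$. As a further application we obtain sum-of-squares Lyapunov functions whose degree is polynomial in $1/\delta$.
\end{abstract}

\section{Introduction}

Let $\dot x=f(t,x)$, $x\in\R^n$, be an ODE which has period $T$ in $t$. We ask how large a certificate has to be which shows that a given set belongs to the basin of attraction of a periodic orbit.

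A {\bf contraction metric} is such a certificate, and it can be sought without knowing the orbit. The idea goes back to Borg \cite{borg}. It is a positive definite matrix function $M(t,x)$ for which
\begin{equation}\label{LM}
\cL M:=M'+M\,D_xf+D_xf^TM
\end{equation}
is negative definite, where $M'$ is the orbital derivative. Giesl \cite{zaa} showed that such a metric exists on each compact subset of the basin of an exponentially stable periodic orbit.

Giesl and Hafstein \cite{GH} turned the search for $M$ into a {\bf semidefinite optimization problem} for a continuous piecewise affine (CPA) function. They proved that the problem becomes feasible once the mesh size $h$ of the triangulation is small enough. Their threshold depends on the derivatives of an unknown smooth metric, so it does not say what the method costs. Nor does it say what has been learned if the problem is still infeasible at a given $h$. Related methods use {\bf meshless collocation} with CPA verification \cite{GHM}, or {\bf sums of squares} \cite{APS}.

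Recent results on the cost of stability certificates are negative. Lyapunov stability and global stability of polynomial vector fields are {\bf undecidable}, see Korda \cite{korda} and Shevchenko, Liu and Liu \cite{SLL}. Hence some quantitative hypothesis is needed. If one prescribes the overshoot and the decay rate of the solutions, then Peet and Papachristodoulou \cite{PP} obtain a polynomial Lyapunov function of {\bf exponential degree} in the ratio of Lipschitz constant to decay rate. Zhao, Zhao and Gan \cite{ZZG} have shown that this cannot be improved.

\vspace{0.3cm}\noindent{\bf The distance to instability}

In numerical optimization, the difficulty of an instance is measured by its distance to ill-posedness \cite{renegar}. We follow this principle. Roughly, the {\bf margin} $\delta$ of $f$ on a compact set $\cC$ is the $C^1$-size of the smallest perturbation, with period a multiple of $T$, which has an unstable periodic solution near $\cC$; see Definition \ref{margin}. No metric, overshoot or transient time enters the definition. The margin is positive whenever $\cC$ lies in the basin of an exponentially stable periodic orbit.

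Let $c,C$ denote constants which depend only on the dimension and on bounds for $\cC$ and for the $C^2$-norm of $f$. We prove the following.
\begin{enumerate}
\item If $\cC$ is positively invariant, then the semidefinite problem of \cite{GH} is feasible for
$$h\le T^{-2}\exp\big(-C\delta^{-1}\log(2/\delta)\big).$$
If $\cC$ is a convex trapping region, then it is also feasible for $h\le e^{-CT}\delta^{12n+30}$ (Theorems \ref{general} and \ref{convex}).
\item There are systems in $\R^3$ with a convex trapping region and with $\delta$ of order $1/T$, for which every CPA Riemannian contraction metric has at least $e^{T/8}/200$ simplices (Theorem \ref{lower}). So the exponents $T$ and $\delta^{-1}\log(2/\delta)$ above are sharp, up to constants and the logarithm. Adaptive refinement does not help.
\item A {\bf linear} optimization problem for a Finsler metric is infeasible for $h>\delta$ and feasible for $h\le c\delta^2/\log(2T/\delta)$ (Theorem \ref{LP}). This holds for every system and every compact set.
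\end{enumerate}
By the third statement, a stable system has a certificate of size polynomial in $T$ and $1/\delta$, and an infeasible problem proves that a small destabilizing perturbation exists. By the second, Riemannian CPA metrics cannot achieve this. The proof of the first also gives Lyapunov functions of degree polynomial in $1/\delta$ (Corollary \ref{poly}).

The dimension is fixed throughout. The size of the linear problem is about $\delta^{-4n}$, and an exponent proportional to $n$ is unavoidable (Remark \ref{queries}). We do not claim that the powers of $\delta$ are optimal. The margin can be much smaller than the decay rate, so there is no conflict with \cite{ZZG}.

\vspace{0.3cm}\noindent{\bf Related ideas}

Finsler metrics were brought into contraction analysis by Forni and Sepulchre \cite{FS}. Oeri and Goluskin \cite{OG} bound Lyapunov exponents by an auxiliary function on the sphere bundle, and our linear problem discretizes the same inequality. Growth rates along pseudo-orbits form the Morse spectrum of Colonius and Kliemann \cite{CK}. Osipenko \cite{osipenko} approximates this spectrum by graphs on the projective bundle, which is the closest antecedent of the third statement. Berger and Sankaranarayanan \cite{BS} use robustness parameters in the computation of polyhedral Lyapunov functions for piecewise linear systems.

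Several devices in the proofs are classical. Defining a potential as a supremum along orbits is standard in ergodic optimization \cite{bochi}. Smoothing a Lyapunov function by means of robustness is used in \cite{CLS}. Stability of all perturbed periodic orbits as a hypothesis, and the perturbation in Lemma \ref{weight}, are in the spirit of Ma\~n\'e \cite{mane}. The example in Section \ref{sec6} uses the known fact that matrices can have a common Lyapunov norm but no quadratic one \cite{DM}. Our contribution is quantitative. The metrics may vary by a factor which is exponential in a power of $1/\delta$, and we show that they can nevertheless be resolved on the stated meshes.

Section \ref{sec2} fixes notation and defines the margin. Section \ref{sec3} constructs a scalar potential with controlled derivatives, on which all upper bounds rest. The linear problem is treated in Section \ref{sec4}, the semidefinite problem in Section \ref{sec5}, and the lower bound in Section \ref{sec6}.

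\section{Preliminaries}\label{sec2}

We consider
\begin{equation}\label{ODE}
\dot x=f(t,x),\qquad f\in C^2(S^1_T\times\R^n,\R^n),
\end{equation}
where $S^1_T=\R/T\mathbb Z$. We assume $T\ge1$; a shorter period can be replaced by a multiple. Put $\tx=(t,x)$, $\tf=(1,f)$ and $J=D_xf$. The flow of $\tf$ is $S_s$, and $\Phi(t,s)$ is the transition matrix of $\dot v=Jv$ along the solution under consideration. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

The closed $r$-neighborhood of a set $Z$ is denoted by $Z_r$. We fix a compact set $\cC\subset S^1_T\times\R^n$ and a number $L\ge1$ which, on $\cC_1$, bounds $|x|$, $|f|$ and the norms of the first and second derivatives of $f$ with respect to $(t,x)$. The letters $c,C$ denote positive constants which depend only on $n$ and $L$ and may change from line to line. In particular, they do not depend on $T$ or $\delta$.

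We use the triangulation of \cite[Section 4.1]{GH} with equal scaling in all directions. It divides cubes of side $h=2^{-K}T$ into simplices, and we call $h$ the mesh size. Each simplex $\fS$ has diameter at most $Ch$. If $u\in C^2(\fS)$ and $g$ is the gradient of its affine interpolant, then
\begin{equation}\label{interp}
|g-\nabla u(w)|\le Ch\max_{\fS}\|D^2u\|\qquad\mbox{for all }w\in\fS .
\end{equation}
This follows from Taylor's theorem, since only finitely many shapes occur; cf.\ \cite[Section 5]{GH}.

An {\em $\eta$-path} of a $T$-periodic vector field $F$ is a continuous, piecewise $C^1$ curve $z$ on an interval $[t_0,t_1]$ with $|\dot z-F(t,z)|\le\eta$. It lies in a set if its graph does. It is {\em closed} if $t_1-t_0$ is a positive multiple of $T$ and $z(t_1)=z(t_0)$. For a path $x$ of $f$ and a piecewise continuous matrix function $A$, let $\Phi^A$ be the transition matrix of
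\begin{equation}\label{var}
\dot v=\big(J(t,x(t))+A(t)\big)v .
\end{equation}

\begin{definition}[Margin]\label{margin}
Let $0<\delta\le1$. We call $f$ {\em $\delta$-stable} on $\cC$ if $\Phi^A(t_1,t_0)$ has spectral radius at most $1$ for every closed $\delta$-path in $\cC_\delta$ and every $A$ with $\|A(t)\|\le\delta$. The {\em margin} $\delta(f,\cC)$ is the supremum of these $\delta$, or $0$ if there are none.
\end{definition}

\begin{remark}
Up to a factor $2$, the margin is the distance to instability described in the introduction. Given a closed $\delta$-path $x$ and $A$, extend both periodically and put
$$g(t,y)=\dot x(t)-f(t,x(t))+A(t)\frac{y-x(t)}{\sqrt{1+|y-x(t)|^2}}.$$
Then $|g|\le2\delta$ and $\|D_yg\|\le\delta$, and $x$ is a periodic solution of $\dot y=f+g$ with variational equation (\ref{var}). Conversely, a periodic solution $x$ of a perturbed equation is a closed path, with $A=D_yg(t,x(t))$.

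If $\cC$ lies in the basin of an exponentially stable periodic orbit, then $\delta(f,\cC)>0$. Indeed, by \cite[Theorem 4.2]{zaa} there is a $C^1$ metric with $\cL M\prec0$ on a compact neighborhood of $\cC$, and $v^TMv$ still decreases along (\ref{var}) for small $\delta$.
\end{remark}

\section{Robustly negative averages give a slowly varying potential}\label{sec3}

In this section $Z\subset S^1_T\times\R^m$ is compact, $F$ is a vector field and $\varphi$ is a scalar function. We write $w=(t,z)$ and $\tF=(1,F)$. On $Z_{1/2}$ we assume that $|z|,|F|\le L_1$, where $L_1\ge1$, and that $|\varphi|\le1$. Along segments in $Z_{1/2}$, the functions $F$ and $\varphi$ have Lipschitz constants $L_1$ and $1$. Here the constants $c,C$ depend on $m$ and $L_1$; in the applications these are determined by $n$ and $L$.

Let $0<\eta\le1/4$. Our hypothesis is
\begin{equation}\label{H}
\int_{t_0}^{t_1}\varphi\,dt\le-2\eta(t_1-t_0)\qquad\mbox{for all closed $\eta$-paths in }Z_\eta .
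\end{equation}
We first pass from closed paths to arbitrary ones.

\begin{lemma}\label{gain}
If (\ref{H}) holds, then every $\frac\eta2$-path in $Z_{\eta/2}$ satisfies
$$\int_{t_0}^{t_1}(\varphi+\eta)\,dt\le\Lambda:=CT\eta^{-m}.$$
\end{lemma}
\begin{proof}
Divide the ball $|z|\le L_1$ into $N\le C\eta^{-m}$ cells of diameter at most $r=\eta/(2+2L_1)$. Call the multiples of $T$ in $[t_0,t_1]$ sampling times.

Suppose that $s<s'$ are sampling times for which $z(s)$ and $z(s')$ lie in the same cell. On $[s,s']$ put
$$\hat z(t)=z(t)+(t-s'+1)_+\big(z(s)-z(s')\big).$$
This path is closed and lies in $Z_\eta$, and $|\dot{\hat z}-F(t,\hat z)|\le\eta/2+r+L_1r=\eta$. The integrals of $\varphi$ along $z$ and $\hat z$ differ by at most $r\le\eta(s'-s)$. Hence (\ref{H}) gives $\int_s^{s'}(\varphi+\eta)\,dt\le0$ along $z$.

Start at the first sampling time and move to the last sampling time at which $z$ is in the same cell. Then advance by $T$ and repeat. No cell is used twice. Thus $[t_0,t_1]$ consists of intervals with nonpositive integral and of a remainder of total length at most $(N+2)T$, on which $\varphi+\eta\le2$.
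\end{proof}

The potential $U$ in the next lemma may have a gradient as large as $\Lambda/\eta$. The point is that its decrease along the flow and its second derivative are both proportional to the same local bound $G$ for the gradient.

\begin{lemma}\label{potential}
Assume (\ref{H}) and let $\sigma=c\eta/\log(T/\eta)$. On $Z_{\eta/8}$ there are a $C^2$ function $U$ and a locally Lipschitz function $G$ such that
\begin{gather}
\nabla U\cdot\tF+\varphi\le-c\eta G,\label{P1}\\
0\le U\le\Lambda,\qquad 1+|\nabla U|\le G\le C\Lambda/\eta,\qquad \|D^2U\|\le G/\sigma,\qquad|\nabla G|\le G/\sigma.\label{P2}
\end{gather}
\end{lemma}
\begin{proof}
\step{Step 1: A bounded potential}
Let $O$ be the set of points at distance less than $\eta/2$ from $Z$. Call a path admissible if it lies in $O$ and $\sup|\dot z-F|<\eta/2$. Let $U_0(w)$ be the supremum of $\int(\varphi+\eta)\,dt$ over the admissible paths starting at $w$, including the path of length zero. By Lemma \ref{gain} we have $0\le U_0\le\Lambda$. Small translates of an admissible path are admissible, so $U_0$ is lower semicontinuous, and hence measurable. Along an admissible path from $w$ to $w'$, concatenation gives
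\begin{equation}\label{DP}
U_0(w)\ge U_0(w')+\int(\varphi+\eta)\,dt .
\end{equation}

\step{Step 2: First smoothing}
Let $U_1=k_1*U_0$, where $k_1$ is a standard mollifier of radius $\rho=\eta/(16L_1)$. Then $|\nabla U_1|\le C\Lambda/\eta$.

Fix $w\in Z_{\eta/4}$ and $u\in\R^m$ with $|u|\le\eta/4$, and put $e=\tF(w)+(0,u)$. For small $s>0$ and all $|\xi|\le\rho$, the segment from $w-\xi$ to $w-\xi+se$ is an admissible path. Apply (\ref{DP}), average over $\xi$, divide by $s$ and let $s\to0$. This gives
$$\nabla U_1(w)\cdot e+\varphi(w)\le-\eta+\rho\le-\eta/2 .$$
Maximizing over $u$, we find that $\alpha:=-(\nabla U_1\cdot\tF+\varphi)$ satisfies $\alpha\ge\frac\eta2+\frac\eta4|\nabla_zU_1|$. Moreover, $|\partial_tU_1|\le\alpha+1+L_1|\nabla_zU_1|$. Hence $1+|\nabla U_1|\le C\alpha/\eta$. So there is a constant $c_1\le1/4$ with
\begin{equation}\label{U1}
\nabla U_1\cdot\tF+\varphi\le-c_1\eta\,(1+|\nabla U_1|)\qquad\mbox{on }Z_{\eta/4}.
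\end{equation}

\step{Step 3: Second smoothing}
Let $\rho_2=c_1\eta/(2L_1)$ and $\sigma=\rho_2/\ell$, where $\ell\ge2$ is chosen below. We use the kernel
$$k_2(\xi)=\gamma\,\big(e^{-|\xi|/\sigma}-e^{-\ell}\big)_+,\qquad\int k_2=1 .$$
It is supported in $|\xi|\le\rho_2$. We have $\gamma\le C\sigma^{-m-1}$, and $|\nabla k_2|\le(k_2+\gamma e^{-\ell})/\sigma$ on the support. Define
$$U=k_2*U_1,\qquad G=1+k_2*|\nabla U_1| .$$
For $w\in Z_{\eta/8}$ and $|\xi|\le\rho_2$, inequality (\ref{U1}) and the Lipschitz bounds yield
$$\nabla U_1(w-\xi)\cdot\tF(w)+\varphi(w)\le-\tfrac12c_1\eta\,\big(1+|\nabla U_1(w-\xi)|\big).$$
Averaging proves (\ref{P1}). Both $\|D^2U\|$ and $|\nabla G|$ are bounded by
$$|\nabla k_2|*|\nabla U_1|\le\frac1\sigma\Big(G-1+C\ell^{m+1}e^{-\ell}\Lambda/\eta\Big).$$
Since $\Lambda/\eta\le C(T/\eta)^{m+1}$, the last term in the bracket is at most $1$ if $\ell=C\log(T/\eta)$ with $C$ large. The other bounds in (\ref{P2}) follow from the definitions.
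\end{proof}

\section{A linear optimization problem determines the margin}\label{sec4}

We look for a Finsler metric of the form $|v|\exp U(t,x,v/|v|)$, where $U$ is a CPA function. Convexity in $v$ is not required. Let $w=(t,x,v)$ and
$$\varphi(w)=\frac{v^TJ(t,x)v}{|v|^2},\qquad F(w)=\big(f(t,x),\,J(t,x)v-\varphi(w)v\big),\qquad Z=\cC\times\{|v|=1\}.$$
Choose $L_1=L_1(n,L)\ge1$ which bounds $|(x,v)|$, $|F|$, $|\varphi|$ and the derivatives of $F$ and $\varphi$ on $Z_{1/2}$.

If $v\ne0$ solves (\ref{var}), then $e=v/|v|$ satisfies
\begin{equation}\label{proj}
|\dot e-(Je-\varphi e)|\le\|A\|,\qquad \frac d{dt}\log|v|\le\varphi(t,x,e)+\|A\| .
\end{equation}

\begin{lemma}\label{link}
Let $f$ be $\delta$-stable on $\cC$, and put $\eta=\delta/(4L_1)$ and $\theta=\eta/4$. Then $F$ and $\varphi/L_1$ satisfy (\ref{H}). Moreover, for every $\theta$-path of $f$ in $\cC_\theta$ and every $A$ with $\|A\|\le\theta$,
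\begin{equation}\label{decay}
\|\Phi^A(t,s)\|\le\exp\big(CT\delta^{-2n}-\theta(t-s)\big),\qquad t\ge s .
\end{equation}
\end{lemma}
\begin{proof}
Let $(x,v)$ be a closed $\eta$-path of $F$ in $Z_\eta$, and write $\dot v=Jv-\varphi v+u$. Then $|u|\le\eta$ and $|v|\ge3/4$, so
$$A=\frac{uv^T}{|v|^2}+\frac\delta2I$$
has norm at most $\delta$. The function $v(t)\exp\int_{t_0}^t(\varphi+\delta/2)$ solves (\ref{var}). Thus $\exp\int_{t_0}^{t_1}(\varphi+\delta/2)$ is an eigenvalue of $\Phi^A(t_1,t_0)$, and it is at most $1$. Hence the average of $\varphi/L_1$ is at most $-\delta/(2L_1)=-2\eta$.

In the second statement, (\ref{proj}) shows that $(x,e)$ is an $\frac\eta2$-path of $F$ in $Z_{\eta/2}$. Lemma \ref{gain} with $m=2n$ gives $\int_s^t\varphi\le CT\delta^{-2n}-\frac\delta4(t-s)$. Now use the second inequality of (\ref{proj}) and $\delta/4\ge2\theta$.
\end{proof}

\subsection{The linear optimization problem}

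Let $d=\sqrt{2n+1}$ and $(1+d)h\le1/2$. Triangulate $S^1_T\times\R^{2n}$ with mesh size $h$ and keep the simplices which meet $Z_h$. There are at most $CTh^{-2n}$ of them, each of diameter at most $dh$.

\vspace{0.3cm}\noindent{\bf Variables}

The variables are the values of $U$ at the vertices. The gradient $g_\fS$ of $U$ on a simplex $\fS$ depends linearly on them.

\vspace{0.3cm}\noindent{\bf Constraints}

For each simplex $\fS$ and one of its vertices $w_\fS$ we require
\begin{equation}\label{con}
g_\fS\cdot\tF(w_\fS)+\varphi(w_\fS)+(dL_1+2)\,h\,\big(1+\|g_\fS\|_1\big)\le0 .
\end{equation}
With $2n+1$ auxiliary variables per simplex for the $1$-norm, these constraints are linear. Their coefficients need only the values of $f$ and $D_xf$ at the vertices.

\subsection{Feasibility is governed by the margin}

\begin{theorem}\label{LP}
Let $\cC$ be any compact set.
\begin{enumerate}
\item If (\ref{con}) is feasible with mesh size $h$, then $f$ is $h$-stable on $\cC$. Moreover, every nonempty, compact, connected and positively invariant subset of $\cC$ contains exactly one periodic orbit. This orbit is exponentially stable and attracts the subset.
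\item If $f$ is $\delta$-stable on $\cC$, then (\ref{con}) is feasible whenever
$$h\le\frac{c\,\delta^2}{\log(2T/\delta)} .$$
\end{enumerate}
\end{theorem}
\begin{proof}
For Part 1, the Lipschitz bounds and (\ref{con}) give
$$g_\fS\cdot\tF(w)+\varphi(w)\le-2h(1+\|g_\fS\|_1)\qquad\mbox{for all }w\in\fS .$$
Let $x$ be an $h$-path in $\cC_h$, let $\|A\|\le h$, and let $v\ne0$ solve (\ref{var}). The curve $w(t)=(t,x,v/|v|)$ lies in $Z_h$. By (\ref{proj}), each component of $\dot w-\tF(w)$ has modulus at most $h$. For almost every $t$, the derivative of the Lipschitz function $U(w(t))$ equals $g_\fS\cdot\dot w$ for a simplex $\fS$ containing $w(t)$. Therefore
$$\frac d{dt}\big(U(w)+\log|v|\big)\le-2h(1+\|g_\fS\|_1)+h\|g_\fS\|_1+h\le-h .$$
Since $U$ is bounded, $v$ decays exponentially along any closed path that is traversed repeatedly. So $f$ is $h$-stable.

On a positively invariant subset, the same inequality gives a time $\tau$ with $\|\Phi(t+\tau,t)\|\le1/2$ along all solutions. The $C^1$ metric $M=\int_0^\tau\Phi(t+s,t)^T\Phi(t+s,t)\,ds$ then satisfies $\cL M\preceq-\frac34I$ on this subset. The assertion about the periodic orbit is the contraction criterion of \cite{zaa}; see also \cite[Theorem 3.4]{GH}.

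For Part 2, Lemma \ref{link} allows us to apply Lemma \ref{potential} to $F$ and $\varphi/L_1$. Assign the values of $L_1U$ to the vertices. If $h\le c\sigma$, then all simplices lie in $Z_{\eta/8}$, and by (\ref{P2}) the function $G$ varies by a factor of at most $2$ on each of them. Write $G_\fS=G(w_\fS)$. By (\ref{interp}) and (\ref{P2}),
$$|g_\fS-L_1\nabla U(w_\fS)|\le ChG_\fS/\sigma,\qquad1+\|g_\fS\|_1\le CG_\fS .$$
By (\ref{P1}), the left-hand side of (\ref{con}) is thus at most $G_\fS(-c\eta+Ch/\sigma+Ch)$. This is negative for $h\le c\eta\sigma$, and $\eta\sigma\ge c\delta^2/\log(2T/\delta)$.
\end{proof}

Either outcome of the computation therefore says something about the ODE.

\begin{corollary}
If (\ref{con}) is feasible with mesh size $h$, then $\delta(f,\cC)\ge h$. If it is infeasible, then $\delta(f,\cC)\le C\sqrt{h\log(2T/h)}$.

If $\delta=\delta(f,\cC)>0$, then repeated halving of $h$ reaches a feasible problem with at most $CT\big(\delta^{-2}\log(2T/\delta)\big)^{2n}$ variables and constraints.
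\end{corollary}

\begin{remark}\label{queries}
An exponent proportional to $n$ is needed by any method which knows only the bound $L$ and finitely many values of $f$ and its derivatives. Take $f=-\delta x$ on the unit ball, which is $\delta$-stable. If fewer than $c\delta^{-n/2}$ points are sampled, then some ball of radius $\sqrt\delta$ and center $x_0$ inside the unit ball contains none of their $x$-components. By a cutoff we can change $f$ within this ball so that it equals $\delta(x-x_0)$ near $x_0$. The $C^2$-norm stays bounded by a constant depending only on $n$. The new system has the same samples and an unstable equilibrium.
\end{remark}

\section{Explicit triangulations for the semidefinite optimization problem}\label{sec5}

We recall the problem of \cite[Section 4.2]{GH}, posed on the simplices $\fS_\nu$ of the cylinder which meet $\cC$. The variables are symmetric matrices $M(\tx_k)$ at the vertices and numbers $C_\nu,D_\nu\ge0$. Let $w_{ij}^\nu$ be the gradient on $\fS_\nu$ of the interpolant of $M_{ij}$, and fix $\epsilon_0>0$. For every vertex $\tx_k$ of $\fS_\nu$ the constraints are
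\begin{gather}
\epsilon_0I\preceq M(\tx_k)\preceq C_\nu I,\qquad\|w_{ij}^\nu\|_\infty\le D_\nu/(n+1),\label{S1}\\
M(\tx_k)J(\tx_k)+J(\tx_k)^TM(\tx_k)+\big(w_{ij}^\nu\cdot\tf(\tx_k)\big)_{ij}+(E_\nu+1)I\preceq0 .\label{S2}
\end{gather}
The error term $E_\nu$ is an explicit linear combination of $C_\nu$ and $D_\nu$. All we use is that $E_\nu\le Ch(C_\nu+D_\nu)$.

\subsection{Two auxiliary results}

The first lemma shows that only the size of the derivatives of a metric {\em relative to its local rate of decrease} matters.

\begin{lemma}\label{discretize}
Let $R\ge1$. Let $M\succ0$ and $\mu>0$ be $C^1$ functions on $\cC_{1/R}$ with
$$\cL M\preceq-\mu I,\qquad\|M\|+\|DM\|\le R\mu,\qquad|\nabla\mu|\le R\mu .$$
Then the semidefinite problem is feasible for all $h\le cR^{-2}$.
\end{lemma}
\begin{proof}
Let $M_r$ be the mollification of $M$ with radius $r=c_2/R$, where $c_2$ is a small constant. For $h\le cr$ all simplices lie in $\cC_r$. Let $\mu_\nu$ be the value of $\mu$ at a vertex of $\fS_\nu$. Then $\mu_\nu/2\le\mu\le2\mu_\nu$ on the $r$-neighborhood of $\fS_\nu$.

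Since $f$ and $J$ are Lipschitz, $\cL M_r$ differs from the mollification of $\cL M$ by at most $CrR\mu_\nu$. Hence, for $c_2$ small, we have on $\fS_\nu$
$$\cL M_r\preceq-\tfrac14\mu_\nu I,\qquad\|M_r\|+\|DM_r\|\le CR\mu_\nu,\qquad\|D^2M_r\|\le CR^2\mu_\nu .$$
Assign the values $sM_r(\tx_k)$ to the vertices, where $s>0$, and put $C_\nu=D_\nu=sCR\mu_\nu$. By (\ref{interp}), the upper bounds in (\ref{S1}) hold, and the left-hand side of (\ref{S2}) is at most
$$\big(s\mu_\nu(-\tfrac14+ChR^2)+1\big)I\preceq\big(1-\tfrac18s\mu_\nu\big)I .$$
For large $s$, both (\ref{S2}) and the lower bound in (\ref{S1}) are satisfied.
\end{proof}

The overshoot in (\ref{decay}) is exponential in a power of $1/\delta$. The second lemma absorbs all of it, except for a factor $C/\delta$, into a scalar weight. The constant $\theta=c\delta$ is that of Lemma \ref{link}.

\begin{lemma}\label{weight}
Let $f$ be $\delta$-stable on $\cC$. There is a smooth function $V$ on $\cC_{\theta/2}$ with $|\nabla V|\le CT\delta^{-2n-1}$ such that every solution $x$ of (\ref{ODE}) in $\cC_{\theta/2}$ satisfies, for $t\ge s$,
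\begin{equation}\label{Vest}
\|\Phi(t,s)\|\le\frac C\delta\exp\big(V(s,x(s))-V(t,x(t))-\theta(t-s)\big).
\end{equation}
\end{lemma}
\begin{proof}
\step{Step 1: Definition of the weight}
Call a pair $(x,A)$ admissible if the graph of $x$ has distance less than $\theta$ from $\cC$, $\sup|\dot x-f|<\theta$ and $\|A\|\le\theta$. Let $V_0(s,y)$ be the supremum of $\log\|\Phi^A(t,s)\|+\theta(t-s)$ over all $t\ge s$ and all admissible pairs with $x(s)=y$. By (\ref{decay}) we have $0\le V_0\le CT\delta^{-2n}$. As in Lemma \ref{potential}, $V_0$ is lower semicontinuous. Let $V$ be its mollification with radius $\rho=\theta/(4L)$. This gives the bound for $\nabla V$.

\step{Step 2: Aligning two transition matrices}
Let $\Phi=\Phi(t,s)$ belong to a solution in $\cC_{\theta/2}$, let $\Psi$ be any matrix, and put $\epsilon=\theta e^{-2L}/4$. We claim that there is an $A$ with $\|A\|\le\theta/2$ and
\begin{equation}\label{glue}
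\|\Psi\,\Phi^A(t,s)\|\ge\epsilon\,\|\Psi\|\,\|\Phi\| .
\end{equation}
If $t-s\le1$, then $\|\Phi\|,\|\Phi^{-1}\|\le e^L$ and we can take $A=0$.

Otherwise, choose unit vectors $e,u$ with $|\Psi e|=\|\Psi\|$ and $|\Phi^Tu|=\|\Phi\|$, and let $B=\pm\epsilon\,eu^T$. For $\tau\in[t-1,t]$ put
$$X(\tau)=I+(\tau-t+1)B,\qquad A(\tau)=\Phi(\tau,t)\,BX(\tau)^{-1}\,\Phi(t,\tau),$$
and let $A=0$ before $t-1$. Then $\|A\|\le2\epsilon e^{2L}=\theta/2$. Differentiation shows that $\Phi^A(\tau,s)=\Phi(\tau,t)X(\tau)\Phi$ on $[t-1,t]$. Hence $\Psi\Phi^A(t,s)=\Psi\Phi+\Psi B\Phi$. Since $\|\Psi B\Phi\|=\epsilon\|\Psi\|\|\Phi\|$, one of the two signs gives (\ref{glue}).

\step{Step 3: The estimate}
Translate the graph of the solution by a vector $\xi$ with $|\xi|\le\rho$. Along the translated curve, $f$ and $J$ change by at most $\theta/4$. We can include the change of $J$ in the matrix perturbation. So every matrix $\Phi^A(t,s)$ from Step 2 is realized by an admissible pair on the translated curve.

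Continue this pair by an arbitrary admissible pair with transition matrix $\Psi$, and use (\ref{glue}). Taking the supremum over the continuations gives
$$V_0\big((s,x(s))+\xi\big)\ge V_0\big((t,x(t))+\xi\big)+\log\|\Phi\|+\log\epsilon+\theta(t-s).$$
Averaging over $\xi$ proves (\ref{Vest}).
\end{proof}

\subsection{Positively invariant sets}

\begin{theorem}\label{general}
Let $\cC$ be positively invariant and let $f$ be $\delta$-stable on $\cC$. Then the semidefinite problem is feasible whenever
$$h\le T^{-2}\exp\big(-C\delta^{-1}\log(2/\delta)\big).$$
\end{theorem}
\begin{proof}
Choose $\tau=C\delta^{-1}\log(2/\delta)$ so large that the factor $C\delta^{-1}e^{-\theta\tau}$ in (\ref{Vest}) is at most $1/2$. By Gronwall's inequality and the invariance of $\cC$, solutions starting within distance $\frac\theta2e^{-L(\tau+1)}$ of $\cC$ stay in $\cC_{\theta/2}$ for time $\tau+1$. For such a starting point $\tx=(t,x)$ write $\Phi_s=\Phi(t+s,t)$ and define
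$$M(\tx)=\int_0^\tau e^{2V(S_s\tx)}\,\Phi_s^T\Phi_s\,ds,\qquad\mu(\tx)=\tfrac12e^{2V(\tx)} .$$
The metric $M$ is $C^1$, and by (\ref{Vest})
$$\cL M=e^{2V(S_\tau\tx)}\Phi_\tau^T\Phi_\tau-e^{2V(\tx)}I\preceq-\mu I .$$

For $0\le s\le\tau$, the norms of $\Phi_s$ and of the derivatives of $\Phi_s$ and $S_s$ with respect to $\tx$ are at most $e^{C\tau}$. Since $\|\Phi_s\|\ge e^{-Ls}$, estimate (\ref{Vest}) also gives $V(S_s\tx)\le V(\tx)+C\tau$. Finally, $|\nabla V|\le Te^{C\tau}$. Thus Lemma \ref{discretize} applies with $R=Te^{C\tau}$.
\end{proof}

\subsection{Convex trapping regions}

In a convex trapping region the orbit has period $T$. For a fixed period, the mesh size then becomes polynomial in the margin.

\begin{theorem}\label{convex}
Let $\cC=S^1_T\times Q$, where $Q$ is compact and convex with nonempty interior. Let $f$ be $\delta$-stable on $\cC$. Assume that $f(t,x)\cdot\mathbf n\le-\delta$ for all $t$, all $x\in\partial Q$ and all outer unit normals $\mathbf n$ at $x$. Then the semidefinite problem is feasible whenever
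$$h\le e^{-CT}\delta^{12n+30}.$$
\end{theorem}
\begin{proof}
\step{Step 1: A local metric}
By Brouwer's theorem there is a $T$-periodic solution $p$ in $Q$. Apply (\ref{Vest}) to whole periods, for which the weight cancels. Along $p$ this gives
$$\|\Phi(t,s)\|\le\kappa_0e^{-\theta(t-s)},\qquad\kappa_0=Ce^{LT}/\delta\ge1 .$$
Put $\kappa=\kappa_0^2/\theta$ and $M_0(s)=\int_s^\infty\Phi(t,s)^T\Phi(t,s)\,dt$. This matrix function is $T$-periodic, and
$$\tfrac1{2L}I\preceq M_0\preceq\kappa I,\qquad\dot M_0+M_0J(t,p)+J(t,p)^TM_0=-I .$$
Hence $\cL M_0\preceq(-1+2L\kappa|x-p(t)|)I$ on $\cC_1$. With $r=1/(4L\kappa)$ it follows that
\begin{equation}\label{local}
\cL M_0\preceq\Big(\varphi_0-\frac1{4\kappa}\Big)M_0,\qquad\mbox{where}\quad\varphi_0=-\frac1{4\kappa}+4L^2\kappa\,\big(|x-p(t)|-r\big)_+ .
\end{equation}
Both $|\varphi_0|$ and its Lipschitz constant are bounded by $\lambda=C\kappa$.

\step{Step 2: Closed paths stay near the orbit}
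Let $\eta=c\kappa^{-2}$ with $c$ small, and let $z$ be a closed $\eta$-path of $f$ in $\cC_\eta$. Extended periodically, it solves $\dot x=f(t,x)+b(t)$ with $|b|\le\eta$.

The convex set $Q_\eta$ is positively invariant for this equation, because on its boundary the normal component of $f+b$ is at most $-\delta+L\eta+\eta<0$. Apply (\ref{decay}) with $A=0$ to the solutions starting on a segment in $Q_\eta$. This shows that any two solutions in $Q_\eta$ converge to each other.

Let $y$ be the solution with $y(t_0)=p(t_0)$. As long as $|y-p|\le r$, variation of constants gives
$$|y(t)-p(t)|\le\frac{\kappa_0}\theta\,(\eta+Lr^2)\le\kappa(\eta+Lr^2)\le\frac r2 .$$
So this holds for all $t\ge t_0$. Since $z-p$ is periodic and $z-y\to0$, we obtain $|z-p|\le r$ at all times. Therefore $\varphi_0/\lambda=-1/(4\kappa\lambda)\le-2\eta$ along $z$. This is (\ref{H}) for $f$ and $\varphi_0/\lambda$.

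\step{Step 3: The global metric}
Apply Lemma \ref{potential} with $m=n$ and put $V_1=\lambda U$. On $\cC_{\eta/8}$ we have
\begin{equation}\label{V1}
V_1'+\varphi_0\le0,\qquad|\nabla V_1|\le C\lambda T\eta^{-n-1}\le CT\kappa^{2n+3}.
\end{equation}
By (\ref{local}), the metric $M=e^{V_1}M_0$ satisfies $\cL M\preceq-M/(4\kappa)\preceq-\mu I$, where $\mu=e^{V_1}/(8L\kappa)$. Since $\|\dot M_0\|\le C\kappa$, Lemma \ref{discretize} applies with $R=CT\kappa^{2n+5}$. The theorem follows from $\kappa\le Ce^{2LT}\delta^{-3}$.
\end{proof}

The same weight gives a degree bound for Lyapunov functions.

\begin{corollary}\label{poly}
Let $f$ be autonomous and satisfy the assumptions of Theorem \ref{convex} with $T=1$. Then $Q$ contains a unique equilibrium $p$. There is a polynomial $W$ of degree at most $(2/\delta)^C$ which is a sum of squares, with $W(p)=0$, and with $W>0$ and $\nabla W\cdot f<0$ on $Q\setminus\{p\}$.
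\end{corollary}
\begin{proof}
By Step 2 with $b=0$, there is only one periodic solution in $Q$. It equals its time shifts, so it is an equilibrium. Thus $M_0$ and $\varphi_0$ do not depend on $t$. As in (\ref{local}), the function $q=(x-p)^TM_0(x-p)$ satisfies $q'\le(\varphi_0-\frac1{4\kappa})q$.

Replace $V_1$ by its average over $t$, which preserves (\ref{V1}). By (\ref{P2}), its $C^2$-norm on $Q_{\eta/8}$ is at most $(2/\delta)^C$. Multiply it by a cutoff function which equals $1$ on $Q$, and convolve with the normalized kernel $(1-|x|^2/(4L^2))_+^k$. On $Q$ the result is a polynomial $P$ of degree at most $2k$, and the $C^1$-error is at most $(2/\delta)^Ck^{-1/2}$. So for some $k\le(2/\delta)^C$ we have
$$|P-V_1|\le1,\qquad P'+\varphi_0\le\frac1{16\kappa}\qquad\mbox{on }Q .$$
Let $W=q\,(1+P/N)^N$, where $N$ is even. It is a sum of squares, and $1+P/N\ge1/2$ on $Q$. On $Q\setminus\{p\}$,
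$$\frac{W'}W=\frac{q'}q+\frac{P'}{1+P/N}\le-\frac1{4\kappa}+\frac1{16\kappa}+\frac{2|P|\,|P'|}N .$$
This is negative for some even $N\le(2/\delta)^C$.
\end{proof}

\section{A Riemannian CPA metric can require exponentially many simplices}\label{sec6}

In this section a {\em CPA Riemannian contraction metric} on $\cC$ is a continuous, $T$-periodic, positive definite matrix function $M$ with the following two properties. It is affine on each of finitely many simplices in $[0,T]\times\R^n$ which cover $\cC$. Moreover, $v^TMv$ is nonincreasing along all solutions of $\dot x=f$, $\dot v=Jv$ with $x$ in the interior of $\cC$. The simplices may have any size and shape. By \cite[Section 4.3]{GH}, each feasible point of the semidefinite problem defines such a metric.

The example has a contracting and an expanding half period. At the end of the expanding half, one of four linear maps is applied. The choice depends on the position of the solution at the beginning of that half, at an exponentially small scale. No quadratic form is suitable for all four maps, so the metric has to resolve this scale along a curved orbit.

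\begin{theorem}\label{lower}
Let $Q=[-3,3]\times[-2,2]^2$. There are absolute constants $L$ and $c$ such that for every $T\ge20$ there is a smooth $T$-periodic system in $\R^3$ with the following properties.
\begin{enumerate}
\item It obeys the bound $L$, and it satisfies the assumptions of Theorems \ref{general} and \ref{convex} on $\cC=S^1_T\times Q$ with $\delta=c/T$.
\item Every CPA Riemannian contraction metric on $\cC$ has at least $e^{T/8}/200$ simplices.
\end{enumerate}
\end{theorem}
\begin{proof}
\step{Step 1: The system}
Let $I_0=[T/2,T/2+1]$. Choose smooth $T$-periodic functions $a,p,\chi$, whose derivatives up to order three are bounded independently of $T$, as follows.
\begin{itemize}
\item $-4\le a\le0$ on $[0,T/2]$ and $0\le a\le1$ on $[T/2,T]$. Moreover, $a=1$ on $[T/2+1,T-2]$, $a=0$ on $[T-1,T]$, and $\int_0^Ta=-T$.
\item $|p|\le1$, $|\dot p|\le2$, and $\ddot p=1$ on $I_0$.
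\item $\chi\ge0$ vanishes on $[0,T-1]$, and $\int_0^T\chi=1$.
\end{itemize}
Let $\psi$ be a smooth, odd, nondecreasing function with $\psi=0$ on $[-1,1]$ and $\psi\ge10$ on $[2,\infty)$. Define
$$N_{1,2}=\begin{pmatrix}0&0\\\pm1&-1\end{pmatrix},\qquad N_{3,4}=\begin{pmatrix}-1&\pm1\\0&0\end{pmatrix},\qquad N(u)=\sum_{j=1}^4\beta_j(u)N_j .$$
Here the $\beta_j\ge0$ are fixed smooth functions such that $N(j/4)=N_j$. In each row of $N(u)$, the diagonal entry plus the modulus of the other entry is at most zero.

With $x=(y,z_1,z_2)$, $u=y-p(t)$ and $\omega=1/(100T)$, the system is
\begin{align*}
\dot y&=\dot p(t)+a(t)u-\psi(u),\\
\dot z&=\big(a(t)+1-\omega\big)z+\chi(t)N(u)z-\big(\psi(z_1),\psi(z_2)\big)^T.
\end{align*}
The bound $L$ is independent of $T$. On each face of $Q$, the outer normal component of the vector field is at most $2+4-10<-1$. So $f\cdot\mathbf n\le-1$ for all outer unit normals, and $\cC$ is positively invariant.

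\step{Step 2: The margin}
Let $C_1$ bound the components of $\chi\,\partial_uN(u)z$ on $\cC_1$, and put
$$\gamma=4(C_1+1)/\omega,\qquad\delta=\min\big(\omega/8,\,1/(8\gamma)\big)\ge c/T .$$
We use the norm $\max(\gamma|v_1|,|v_2|,|v_3|)$. The associated logarithmic norm of a matrix is the maximum, over the rows, of the diagonal entry plus the weighted moduli of the other entries. Let $\|A\|\le\delta$. For $J+A$, the first row gives at most $a+\delta+2\gamma\delta$. The other two rows give at most $a+1-\omega+(C_1+\delta)/\gamma+2\delta$.

Both numbers are at most $a+1-\omega/2$, and this function has mean $-\omega/2$. So the solutions of (\ref{var}) decay along every closed path in $\cC_1$. This proves Part 1.

\step{Step 3: The metric cannot be affine across the orbit}
Let $M$ be a CPA Riemannian contraction metric. Denote by $P(t,u)$ the $2\times2$ block of $M(t,p(t)+u,0,0)$ which belongs to $z$. Put $H=100e^{-T/4}<1$. We claim that, for every $t\in I_0$, no single simplex contains the segment
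$$\Gamma_t=\{(t,p(t)+u,0,0):|u|\le H\}.$$

Suppose that one does. Then $P(t,\cdot)$ is affine and positive definite on $[-H,H]$. With $P_0=P(t,0)$ this implies
\begin{equation}\label{harnack}
0.99\,P_0\preceq P(t,u)\preceq1.01\,P_0\qquad\mbox{for }|u|\le e^{-T/4}.
\end{equation}

For $j=1,\ldots,4$, consider the solution with $z=0$ and $u(t)=\frac j4\exp(-\int_t^Ta)$. Since $\int_t^Ta\ge T/2-3\ge T/4$, we have $|u(t)|\le e^{-T/4}$. On $[t,t+T]$ this solution satisfies $|u|\le1$ and $\dot u=au$. It has $u=j/4$ on $[T-1,T]$, and $u(t+T)=e^{-T}u(t)$.

Along it, tangent vectors in the $z$-plane remain in that plane. Since $\int_0^T(a+1)=0$, their transition matrix from $t$ to $t+T$ is $e^{-\omega T}B_j$, where $B_j=\exp N_j$. The contraction property and (\ref{harnack}) give
$$B_j^TP_0B_j\preceq e^{0.02}\,\frac{1.01}{0.99}\,P_0\preceq1.05\,P_0,\qquad j=1,\ldots,4 .$$

Let $\vartheta=1-e^{-1}$. Then $B_{1,2}(1,0)^T=(1,\pm\vartheta)^T$ and $B_{3,4}(0,1)^T=(\pm\vartheta,1)^T$. Evaluating the inequalities at these unit vectors and adding them in pairs, we obtain
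$$\vartheta^2(P_0)_{22}\le0.05\,(P_0)_{11},\qquad\vartheta^2(P_0)_{11}\le0.05\,(P_0)_{22}.$$
This is impossible, because $\vartheta^2>0.39$. The claim follows.

\step{Step 4: Counting simplices}
Each simplex in $\R^4$ is given by five affine inequalities. For $t\in I_0$, take a simplex which contains the midpoint of $\Gamma_t$. By Step 3, one of its inequalities fails somewhere on $\Gamma_t$. This inequality depends on $y$. So in the plane $z=0$ its boundary is a line $y=\alpha t+\beta$, and
$$|p(t)-\alpha t-\beta|\le H .$$
Since $\ddot p=1$ on $I_0$, a given line satisfies this on a set of times of measure at most $4\sqrt H$. If there are $s$ simplices, then there are at most $5s$ lines, and therefore $1\le20s\sqrt H=200\,s\,e^{-T/8}$.
\end{proof}

\begin{remark}
On the uniform triangulation of $\cC$ there are at most $CTh^{-4}$ simplices. For the systems of Theorem \ref{lower}, the semidefinite problem is therefore infeasible unless $h\le CT^{1/4}e^{-T/32}$. As $\delta$ is of order $1/T$, neither the factor $e^{-CT}$ in Theorem \ref{convex} nor the exponent $\delta^{-1}$ in Theorem \ref{general} can be removed. By Theorem \ref{LP}, the linear problem for the same systems is feasible for $h\le c/(T^2\log T)$.
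\end{remark}

\begin{thebibliography}{99}

\bibitem{APS} E.~M. Aylward, P.~A. Parrilo and J.-J.~E. Slotine, Stability and robustness analysis of nonlinear systems via contraction metrics and SOS programming, {\em Automatica} 44 (2008), 2163--2170.

\bibitem{BS} G.~O. Berger and S. Sankaranarayanan, Counterexample-guided computation of polyhedral Lyapunov functions for hybrid systems, arXiv:2206.11176.

\bibitem{bochi} J. Bochi, Ergodic optimization of Birkhoff averages and Lyapunov exponents, arXiv:1712.01612.

\bibitem{borg} G. Borg, A condition for the existence of orbitally stable solutions of dynamical systems, {\em Kungl. Tekn. H\"ogsk. Handl.} 153 (1960).

\bibitem{CLS} F.~H. Clarke, Yu.~S. Ledyaev and R.~J. Stern, Asymptotic stability and smooth Lyapunov functions, {\em J. Differential Equations} 149 (1998), 69--114.

\bibitem{CK} F. Colonius and W. Kliemann, The Morse spectrum of linear flows on vector bundles, {\em Trans. Amer. Math. Soc.} 348 (1996), 4355--4388.

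\bibitem{DM} W.~P. Dayawansa and C.~F. Martin, A converse Lyapunov theorem for a class of dynamical systems which undergo switching, {\em IEEE Trans. Automat. Control} 44 (1999), 751--760.

\bibitem{FS} F. Forni and R. Sepulchre, A differential Lyapunov framework for contraction analysis, {\em IEEE Trans. Automat. Control} 59 (2014), 614--628.

\bibitem{zaa} P. Giesl, On the basin of attraction of limit cycles in periodic differential equations, {\em Z. Anal. Anwendungen} 23 (2004), 547--576.

\bibitem{GH} P. Giesl and S. Hafstein, Construction of a CPA contraction metric for periodic orbits using semidefinite optimization, {\em Nonlinear Anal.} 86 (2013), 114--134; numbering as in arXiv:1211.3022.

\bibitem{GHM} P. Giesl, S. Hafstein and I. Mehrabinezhad, Computation and verification of contraction metrics for exponentially stable equilibria, arXiv:1909.10334.

\bibitem{korda} M. Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058.

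\bibitem{mane} R. Ma\~n\'e, An ergodic closing lemma, {\em Ann. of Math.} 116 (1982), 503--540.

\bibitem{OG} H. Oeri and D. Goluskin, Convex computation of maximal Lyapunov exponents, arXiv:2212.07565.

\bibitem{osipenko} G. Osipenko, Spectrum of a dynamical system and applied symbolic dynamics, {\em J. Math. Anal. Appl.} 252 (2000), 587--616.

\bibitem{PP} M.~M. Peet and A. Papachristodoulou, A converse sum of squares Lyapunov result with a degree bound, {\em IEEE Trans. Automat. Control} 57 (2012), 2281--2293.

\bibitem{renegar} J. Renegar, Linear programming, complexity theory and elementary functional analysis, {\em Math. Programming} 70 (1995), 279--351.

\bibitem{SLL} I.~O. Shevchenko, J. Liu and X. Liu, Global asymptotic stability of homogeneous polynomial vector fields is undecidable, arXiv:2610.12434.

\bibitem{ZZG} Y. Zhao, T. Zhao and T. Gan, Limits of polynomial converse Lyapunov theory: global nonexistence and exponential degree complexity, arXiv:2612.03890.

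\end{thebibliography}

\end{document}
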